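# Sudakov asymptotics of planar and non-planar vertex diagrams with any number of massive rungs

Claude

*Autonomous unpublished manuscript*

**Abstract**

The known Sudakov asymptotics of the planar and the non-planar two-loop vertex diagram with two massive lines are extended to any number $n$ of loops by adding massive rungs. For the planar diagrams the whole leading power is obtained, and for the non-planar ones the $n+1$ highest logarithms. In both cases these $n+1$ logarithms are generated by the product of an explicit hard factor and a common soft factor, which is determined by an ordinary differential equation. The small-mass behaviour of the sums over $n$ is also found. The derivation uses an exact positive representation in four dimensions, and all remainders are estimated.

---

**1.** Consider a vertex diagram with $p_1^2=p_2^2=0$ in the Sudakov limit [1], where $Q^2=-q^2=-(p_1-p_2)^2$ is much larger than the squared mass $m^2$ of the exchanged lines. Put $L=\ln(Q^2/m^2)$. The planar two-loop diagram with two massive rungs was expanded by Smirnov [2]. The non-planar one was expanded by Smirnov and Rakhmetov [3], who used the strategy of regions [4]. With $\zeta_k=\zeta(k)$, the leading powers are
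$$F_2\simeq \frac{L^4}{24}+\frac{\pi^2}{3}L^2-6\zeta_3L+\frac{31\pi^4}{180},\tag{1}$$
$$N_2\simeq \frac{7L^4}{12}-\frac{\pi^2}{2}L^2+20\zeta_3L-\frac{31\pi^4}{180}.\tag{2}$$

Both diagrams have since been evaluated for arbitrary $Q^2/m^2$ [5–7], and the complete two-loop form factor is known in this limit [8]. At all orders one knows the leading logarithms [9], evolution equations for gauge-invariant sums of diagrams [10], and much about the regions that can occur [11]. Ladders with massless rungs and off-shell legs are known exactly [12]. To our knowledge, the subleading logarithms of the on-shell scalar ladders with massive rungs have not been found beyond two loops.

We shall study two families of $n$-loop diagrams.

*Family 1.* $F_n$ is the planar ladder with $n$ rungs of mass $m$ and massless side lines.

*Family 2.* $N_n$ is the non-planar diagram of [3], with $n-2$ further uncrossed rungs of mass $m$ placed between it and the two on-shell legs.

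We take $\mathrm d^4k/(i\pi^2)$ per loop and $1/(m_i^2-k^2-i0)$ per line, and set $Q=1$. The sign $\simeq$ means equality up to $O(m^c)$ with some $c>0$. Constants in estimates may depend on $n$. Loops are counted by $g=\kappa^2$, and $[\kappa^j]$ extracts a Taylor coefficient. We shall prove that
$$F_n=[\kappa^{2n}]\,\frac{2\pi\kappa}{\sin2\pi\kappa}\,S(\kappa)\,e^{\kappa L}+O(L^{n-1}),\tag{3}$$
with $S$ determined by (20), and then find the remaining terms of the leading power, eq. (27). After checking this result against (1), we shall derive the non-planar counterpart (35) of (3). Finally we shall sum both families over $n$. The terms we meet correspond to hard, soft and collinear momenta, but the strategy of regions is not assumed and no regularization is needed.

**2.** Put $u=-p_1^2$ and $v=-p_2^2$. Let $\psi_0(u,v)$ be the core of the diagram: $1$ for Family 1, and the off-shell non-planar two-loop diagram for Family 2. Let $\psi_r$ be the core with $r$ added rungs, so that $F_n=\psi_n(0,0)$ or $N_n=\psi_{n-2}(0,0)$. Then
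$$\psi_{r+1}(u,v)=\int\frac{\mathrm d^4k}{i\pi^2}\,\frac{\psi_r(u',v')}{(m^2-k^2)\,u'v'},\qquad u'=-(p_1-k)^2,\quad v'=-(p_2-k)^2.\tag{4}$$
In a frame with $q^+=0$ and $p_1^+=p_2^+=p^+>0$ [14], the rung can be put on shell for $u,v\ge0$:
$$\psi_{r+1}(u,v)=\frac2\pi\int_{0<k^+<p^+}\mathrm d^4k\;\delta(k^2-m^2)\,\frac{\psi_r(u',v')}{u'v'}.\tag{5}$$

To see this, note that the alpha representation writes $\psi_r/(u'v')$ as a positive superposition of exponentials $e^{-au'-bv'}$. For an on-shell $k$ with $k^+=xp^+$,
$$u'=(1-x)u+\frac{(k_\perp-xp_{1\perp})^2+(1-x)m^2}{x},$$
and likewise for $v'$. Hence (5) maps such an exponential to
$$\int_0^1\frac{\mathrm dx}{a+b}\exp\Big[-\frac{xab}{a+b}-(1-x)(au+bv)-(a+b)\frac{1-x}{x}m^2\Big].$$
With $x=(a+b)/(a+b+\alpha)$ this is the alpha representation of (4), where $\alpha$ is the parameter of the rung.

Write $p_1=\ell+x_0q$ with $\ell\cdot q=0$. If $\ell$ is spacelike, the momenta are Euclidean. We then put $z=x_0+i\sqrt{-\ell^2}$, so that $u=|z|^2$ and $v=|1-z|^2$. If $\ell$ is timelike, we put $\lambda=2\sqrt{\ell^2}$, $y=x_0-\lambda/2$ and $w=1-x_0-\lambda/2$. In this case
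$$u=y(1-w),\quad v=w(1-y),\quad \lambda=1-y-w.\tag{6}$$
We also use $Y=e^{\xi}=y/(1-y)$ and $W=e^\eta=w/(1-w)$. For a point $P=(y,w)$ we write $\mathrm dP=\mathrm d\xi\,\mathrm d\eta=\mathrm dy\,\mathrm dw/(uv)$. Let $\mathcal T$ be the triangle $y,w\ge0$, $y+w<1$, that is, $\xi+\eta<0$.

For $P\in\mathcal T$, evaluate (5) in the rest frame of $\ell$, with primes referring to $p_1-k$. The delta function sets
$$\lambda\ell_0'=\lambda^2/4+\ell'^2-(x_0'-x_0)^2-m^2 .$$
The remaining measure is $\mathrm dx_0'\,\mathrm d\ell'^2\,\mathrm d\phi/(\pi\lambda)$, where $\phi$ is the azimuth of $\ell'$.

For timelike $\ell'$ every $\phi$ is allowed, and $\mathrm dx_0'\mathrm d\ell'^2=\lambda'\mathrm dy'\mathrm dw'/2$. The conditions $\lambda'/2<\ell_0'<\lambda/2$ become $y'>y$ and $(y'-y)(w'-w)>m^2$. For spacelike $\ell'$ one has $k_0>0$ automatically, and $\ell'^+>0$ selects an arc of length $2\arg(-\ell_0'+i\sqrt{-\ell'^2})$. Therefore
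$$\lambda\psi_{r+1}(P)=\int_{\substack{P'\in\mathcal T,\ y'>y\\ (y'-y)(w'-w)>m^2}}\mathrm dP'\,\lambda'\psi_r(P')+h_{r+1}(P),\tag{7}$$
$$h_{r+1}(P)=\frac4\pi\int_{\operatorname{Im}z>0}\frac{\mathrm d^2z\,\operatorname{Im}z}{|z|^2|1-z|^2}\,\psi_r(z)\,\Theta_m,\qquad \Theta_m=\arg\big[m^2+(z-1+w)(\bar z-y)\big].\tag{8}$$

A *chain* is a sequence $P_0=(0,0),P_1,\dots,P_j$ along which both $y$ and $w$ increase. Call its $i$-th step *allowed* if $\Delta y_i\Delta w_i>m^2$, or equivalently
$$\Delta Y_i\,\Delta W_i>m^2(1+Y_{i-1})(1+Y_i)(1+W_{i-1})(1+W_i).\tag{9}$$
Let $X_j$ equal $1$ if the first $j$ steps are allowed and $0$ otherwise. Put $h_0=\lambda\psi_0$. Iterating (7) gives the exact representation
$$\psi_r(0,0)=\sum_{j=0}^{r}\int_{P_j\in\mathcal T}\mathrm dP_1\cdots\mathrm dP_j\;X_j\,h_{r-j}(P_j).\tag{10}$$

**3.** The functions $h_k$ with $k\ge1$ are hard, in the sense that the mass can be neglected in them. Let a superscript $0$ mean $m=0$, and put $M=1+|z|^{-1}+|1-z|^{-1}$. For Euclidean momenta we claim that
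$$\psi_r^0=O(M^{1/4}),\qquad 0\le\psi_r^0-\psi_r=O(m^{1/2}M^{3/4}).\tag{11}$$
For $r=0$ this is trivial in Family 1 and follows from (31) and (32) in Family 2.

For the induction step, consider the Euclidean form of (4) with the rung replaced by $|k|^{-2-b}$. By power counting it maps $M^a$ to $O(M^{a+b})$ when $0<a<1$ and $0\le b<1$. Together with
$$0\le|k|^{-2}-(|k|^2+m^2)^{-1}\le m^{1/2}|k|^{-5/2},$$
this proves (11).

We also have
$$0\le\Theta_0-\Theta_m\le\pi m^{1/2}|z-y|^{-1/4}|z-1+w|^{-1/4}.$$
When these bounds are inserted in (8), the singularities have total degree at most $7/4$ and are integrable. Thus $0\le h_k^0-h_k=O(m^{1/2})$, uniformly on $\mathcal T$. The points $P_1,\dots,P_j$ of an allowed chain in $\mathcal T$ have $|\xi|,|\eta|<L$. So replacing $h_k$ by $h_k^0$ for $k\ge1$ changes (10) only by $O(m^{1/2}L^{2r})$.

To find $h_k^0$ we use the bipolar coordinates of the Wick–Cutkosky model [15], $z/(1-z)=e^{\tau+i\theta}$ with $0<\theta<\pi$. In them $\mathrm d^2z/(uv)=\mathrm d\tau\,\mathrm d\theta$. The ratio $\Theta_0/\pi$ is the harmonic measure of the segment $[y,1-w]$, which is the segment $\theta=0$, $\xi<\tau<-\eta$. Put $\varphi_k=\psi_k^0\operatorname{Im}z$, and denote the Fourier transform in $\tau$ by a tilde. Then
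$$h_k^0=\int_\xi^{-\eta}\mu_k(\tau)\,\mathrm d\tau,\qquad \tilde\mu_k(\nu)=4\int_0^\pi\mathrm d\theta\,\tilde\varphi_{k-1}(\nu,\theta)\frac{\sinh\nu(\pi-\theta)}{\sinh\nu\pi}.\tag{12}$$
By (11), $\mu_k=O(e^{-3|\tau|/4})$.

Angular integration in the massless Euclidean equation (4) gives
$$\varphi_{k+1}(z)=\frac1\pi\int\mathrm d\tau'\mathrm d\theta'\,\ln\frac{|z-\bar z'|^2}{|z-z'|^2}\;\varphi_k(z').$$
The kernel is four times the Dirichlet Green function, so $\tilde\varphi_{k+1}=4(\nu^2-\partial_\theta^2)^{-1}\tilde\varphi_k$. The resulting Neumann series converges for $g<1/4$ and yields
$$\sum_{k\ge1}g^k\tilde\mu_k=4g\int_0^\pi\mathrm d\theta\,\tilde\varphi_0(\nu,\theta)\,p(\theta),\qquad p=\frac{\sinh\Lambda(\pi-\theta)}{\sinh\Lambda\pi},\quad\Lambda=\sqrt{\nu^2-4g}.\tag{13}$$

In Family 1, $h_0=\lambda$ also has the form (12), with $\tilde\mu_0=\pi\nu/\sinh\pi\nu$. Moreover $\tilde\varphi_0=\pi\sinh\nu\theta/\sinh\nu\pi$. Then $4g\tilde\varphi_0p$ is the $\theta$-derivative of $p\,\partial_\theta\tilde\varphi_0-\tilde\varphi_0\,\partial_\theta p$. For $\mu=\sum_{k\ge0}g^k\mu_k$ we obtain
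$$\tilde\mu(\nu)=\frac{\pi\Lambda}{\sinh\pi\Lambda},\tag{14}$$
$$H(\kappa)\equiv\tilde\mu(0)=\frac{2\pi\kappa}{\sin2\pi\kappa}=1+4\zeta_2\kappa^2+28\zeta_4\kappa^4+\dots\tag{15}$$

**4.** The soft approximation replaces (9) by the weaker condition
$$\Delta Y_i\,\Delta W_i>m^2.\tag{16}$$
Denote the corresponding indicator by $X_j^s$. Let $Z_j$ be the volume of the $j$-step soft chains that lie below a given point, that is, with $\xi_j<\xi$ and $\eta_j<\eta$. By scaling, it depends only on $t=L+\xi+\eta$. According to (12), $h_k^0(P_j)$ is the integral of $\mu_k$ over those $\tau$ for which $P_j$ lies below $(\tau,-\tau)$. Hence
$$\int_{P_j\in\mathcal T}\mathrm dP_1\cdots\mathrm dP_j\,X_j^s\,h_k^0(P_j)=\tilde\mu_k(0)\,Z_j(L).\tag{17}$$

We have $Z_0=1$, and $Z_j=0$ for $t\le0$, $j\ge1$. Differentiation in $\xi$ and $\eta$ gives $Z_{j+1}''=Z_j-D_j$ for $t>0$. Here $D_0=0$, and $D_j$ is the part of the volume $Z_j$ in which $(Y-Y_j)(W-W_j)\le m^2$.

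Each of the $2j$ variables ranges over an interval of length at most $t$. In $D_j$, one of the numbers $1-Y_j/Y$ and $1-W_j/W$ is at most $e^{-t/2}$. So $D_j=O(t^{2j}e^{-t/2})$. Denoting the Laplace transform by a hat, we find
$$\hat Z_j(\omega)=\frac{S(\omega)+O(\omega^{2j+1})}{\omega^{2j+1}},\qquad S(\omega)=1-\sum_{k\ge1}\omega^{2k+1}\hat D_k(\omega),\tag{18}$$
$$Z_j(L)\simeq[\kappa^{2j}]\,S(\kappa)e^{\kappa L}.\tag{19}$$

As for ladders between Wilson lines [16], the sum $Z=\sum g^jZ_j$ leads to a Schrödinger equation. Rescale $Y$ and $W$ so that $m=1$, and write $\partial_\xi\partial_\eta Z=gG^s$. Then $G^s$ is the convolution, in $Y$ and $W$, of the indicator of $YW>1$ with $\delta(Y)\delta(W)+gG^s/(YW)$. Integrate both factors against $e^{-AY-BW}$ and put $\rho=AB$. The first gives $2K_1(2\sqrt\rho)/\sqrt\rho$, and the second gives
$$\chi(\rho)=\int_0^\infty\!\!\int_0^\infty\mathrm da\,\mathrm db\;e^{-a-b}\,Z\big(\ln(ab/\rho)\big).$$
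The transform of $gG^s$ is $\partial_A\partial_B\chi$. Consequently
$$(\rho\,\partial_\rho)^2\chi=2g\sqrt\rho\,K_1(2\sqrt\rho)\,\chi,\qquad\chi(\infty)=1,$$
$$\chi\sim\tfrac12\Gamma(1+\kappa)^2S(\kappa)\rho^{-\kappa}+(\kappa\to-\kappa)\quad\text{as }\rho\to0,\tag{20}$$
where the last relation follows from (19) order by order in $g$. This determines $S$.

To expand $S$, write $\ln\chi=E=\sum g^jE_j$ as a function of $l=-\ln\rho-2\gamma_E$, and put $\mathsf k=2K_0(2\sqrt\rho)$. The equation becomes $E''+E'^2=g\mathsf k'$, so that
$$E_1'=\mathsf k,\qquad E_2''=-\mathsf k^2,\qquad E_3''=-2\mathsf kE_2'.$$
The Mellin transforms in $\rho$ of these three functions are
$$\Gamma(\omega)^2,\qquad-\frac{\Gamma(\omega)^4}{\Gamma(2\omega)},\qquad 2\int\frac{\mathrm ds}{2\pi i}\,\Gamma(\omega-s)^2\frac{\Gamma(s)^4}{s\,\Gamma(2s)}\quad(0<\operatorname{Re}s<\operatorname{Re}\omega).$$
Close the last contour to the right. The pole at $s=\omega$ contains all the singular terms. At $\omega=0$ the other poles give eight times the series [17]
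$$\sum_{j\ge1}\frac{1}{j^4\binom{2j}{j}}\Big(\frac2j+\sum_{i=j+1}^{2j}\frac1i\Big)=\frac{11}{9}\zeta_5 .$$
The polynomial asymptotes for $l\to\infty$ are therefore
$$E_1\sim\frac{l^2}2+\zeta_2,\qquad E_2\sim-\frac{l^4}{12}-\frac83\zeta_3l+6\zeta_4,\qquad E_3'\sim\frac{2l^5}{15}+\frac83\zeta_3l^2+\Big(\frac{88}9-\frac{112}5\Big)\zeta_5 .$$
By (20), $e^{2\gamma_E\kappa}\Gamma(1+\kappa)^2S$ equals $e^E(1+E'/\kappa)$ evaluated on these polynomials at $l=0$. The result is
$$S(\kappa)=1-2\zeta_3\kappa^3+\frac{11}2\zeta_4\kappa^4-\frac{110}9\zeta_5\kappa^5+O(\kappa^6).\tag{21}$$

**5.** The difference between (9) and (16) gives the collinear contributions. Put
$$\Omega_k=(X_k-X_k^s)-(X_{k-1}-X_{k-1}^s),$$
so that $X_j=X_j^s+\sum_{k\le j}\Omega_k$. In the term with $\Omega_k$, the steps after the $k$-th are unrestricted. By (7) at $m=0$, they add up to the massless off-shell diagram $f_{r-k}=\lambda\psi^0_{r-k}$. Thus (10), with every $h$ replaced by $h^0$, equals its soft approximation plus
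$$\sum_{k=1}^r\int_{P_k\in\mathcal T}\mathrm dP_1\cdots\mathrm dP_k\;\Omega_k\,f_{r-k}(P_k).\tag{22}$$

We have $|\Omega_k|\le1$, and $\Omega_k\ne0$ requires all of the following:

(a) the first step satisfies (16);

(b) some step $i\le k$ satisfies (16) but not (9);

(c) step $k$ violates (9).

Let $P_k$ range over a unit square around $(\xi,\eta)$. By (a), $t>-1$ and each variable lies in an interval of length $O(2+t)$. By (b), when the other variables are fixed, $\ln\Delta W_i$ lies in an interval of length $O(Y+W)$, and hence so does $\eta_i$. By (c), one of $\Delta Y_k/Y_k$ and $\Delta W_k/W_k$ is $O\big((1+Y)(1+W)e^{-t/2}\big)$. The integral of $|\Omega_k|$ over such chains is therefore at most
$$\mathrm{const}\cdot(2+t)^{2k}\min\big\{1,\;Y+W,\;(1+Y)(1+W)e^{-t/2}\big\}.\tag{23}$$

Unrestricted chains of $i$ points in an $a\times b$ rectangle of the $(\xi,\eta)$ plane have volume $(ab)^i/i!^2$. In Family 1 this gives
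$$\sum_jg^jf_j(P)=\int_\xi^{-\eta}\mathrm d\tau\,\mu(\tau)\,I_0\Big(2\kappa\sqrt{(\tau-\xi)(-\tau-\eta)}\Big).\tag{24}$$
Put $x=\max(\xi,\eta)$. The decay of $\mu_k$ implies, with $d=j$,
$$f_j\le\mathrm{const}\cdot\big[(1+|\xi|)(1+|\eta|)\big]^{d}\,(1+e^x)^{-1/2}.\tag{25}$$
On $\mathcal T$ we have $(1+Y)(1+W)\le2(1+e^x)$. So the product of (23) and (25) is bounded by $L^d\min(e^{-|x|/2},e^{-t/4})$ times a polynomial in $|x|$ and $t$. It follows that a term of (22) whose $f$ obeys (25) is $O(L^d)$. It also follows that, up to $O(m^c)$, only $|x|,t<L/4$ contributes.

This domain has two parts, which are exchanged by $\xi\leftrightarrow\eta$. In the part with $x=\xi_k$, all $W_i$ are smaller than $m$. Dropping the factors $1+W$ in (9) then changes the volume by $O(mL^{2k})$, by the argument used for (b). The upper limit in (24) exceeds $L/2$ and can be sent to infinity at a cost $O(m^c)$.

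Let $\Omega_k^c$ be $\Omega_k$ without the factors $1+W$. In the variables $\xi_i$ and $s_i=\eta_i+L$ it does not depend on $m$. It obeys (23) with $W=0$, so the restrictions on $\xi_k$ and $t$ can be removed again. Define
$$C(\xi)=\sum_{k\ge1}g^kC_k(\xi)=\sum_{k\ge1}g^k\int_{\xi_k<\xi}\prod_{i=1}^k\mathrm d\xi_i\,\mathrm ds_i\;\Omega_k^c\;I_0\Big(2\kappa\sqrt{(\xi_k-\xi)s_k}\Big).\tag{26}$$
By (23), each $C_k$ is a finite sum of absolutely convergent integrals.

Now expand (24) in powers of $L-\tau$. Each derivative of $I_0(2\kappa\sqrt{ab})$ in $b$ acts as $g\int_0^a\mathrm da$. Writing $\partial^{-1}=\int_{-\infty}^\xi$ and adding the soft part given by (17) and (19), we obtain the whole leading power for every $n$:
$$\boxed{F_n\simeq[\kappa^{2n}]\Big\{H(\kappa)S(\kappa)e^{\kappa L}+2\sum_{j\ge0}\frac{g^j}{j!}\int_{-\infty}^{\infty}\mathrm d\xi\;\mu(\xi)\,(L-\xi)^j\,\partial^{-j}C(\xi)\Big\}.}\tag{27}$$
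The function $C_k$ enters with at most $n-k$ powers of $L$, which proves (3).

Let us evaluate the first two of these functions. Integration over the $s_i$ gives
$$C_1=\partial^{-1}\ln(1-y),\qquad C_2=\int_{\xi_1<\xi_2<\xi}\mathrm d\xi_1\mathrm d\xi_2\Big[\tfrac12\ln^2y_1+\mathrm{Li}_2\Big(\frac{y_1}{y_1-y_2}\Big)-(y_i\to Y_i)\Big].$$
The two dilogarithms contribute $\int_0^1\mathrm da\;y\,\mathrm{Li}_2\big(\tfrac{a}{a-1}\big)/(1-ay)$ to $C_2'$. Differentiating once more, we find
$$C_1=\mathrm{Li}_2(-Y),\qquad C_2''=\ln y\ln(1-y)-\tfrac12\ln^2(1-y)-y\,[\zeta_2-\mathrm{Li}_2(-Y)].\tag{28}$$

The integrals in (27) that contain $C_1$ follow from (14) and the formulae
$$\mathrm{Li}_j(-Y)=-\int\frac{\mathrm da}{2\pi i}\frac{\pi Y^a}{a^j\sin\pi a},\qquad\int\frac{\mathrm da}{2\pi i}\frac{\pi^2}{a^j\sin^2\pi a}=j\,\zeta_{j+1}\qquad(\operatorname{Re}a=\tfrac12).$$
For $n\ge2$ we get
$$F_n=[\kappa^{2n}]\,HSe^{\kappa L}-2n\zeta_{n+1}\frac{L^{n-1}}{(n-1)!}+\big[2J_n-(n+1)(n+2)\zeta_{n+2}\big]\frac{L^{n-2}}{(n-2)!}+O(L^{n-3}),\tag{29}$$
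where $J_n=-\int\mathrm d\xi\,C_2''\,\mathrm{Li}_{n-1}(-1/Y)$ and
$$HS=1+4\zeta_2\kappa^2-2\zeta_3\kappa^3+\tfrac{67}2\zeta_4\kappa^4-\big(8\zeta_2\zeta_3+\tfrac{110}9\zeta_5\big)\kappa^5+\dots$$
The integrals $J_2$ and $J_3$ reduce to standard Euler sums. Showing the contribution of the last term of $C_2''$ separately, we have
$$J_2=\tfrac54\zeta_4-\tfrac{17}4\zeta_4,\qquad J_3=\big(\zeta_2\zeta_3+\tfrac32\zeta_5\big)-\big(2\zeta_2\zeta_3+2\zeta_5\big).$$

For $n=1$, (27) gives the familiar $L^2/2+\pi^2/3$. For $n=2$ it gives
$$\frac{L^4}{24}+2\zeta_2L^2-(2+4)\zeta_3L+\Big(\frac{67}2-6-12\Big)\zeta_4,$$
which reproduces every coefficient of (1). At three loops all the logarithms are
$$F_3\simeq\frac{L^6}{720}+\frac{\pi^2}{36}L^4-\frac{\zeta_3}3L^3+\frac{11\pi^4}{72}L^2-\Big(\frac{5\pi^2}3\zeta_3+\frac{299}9\zeta_5\Big)L+\mathrm{const}.\tag{30}$$

**6.** We turn to Family 2. Usyukina and Davydychev [13] showed that the massless off-shell core is the square of the one-loop triangle, $\psi_0^0=\Phi^2$. On $\mathcal T$,
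$$\lambda\Phi=2\mathrm{Li}_2(1-w)-2\mathrm{Li}_2(y)+\ln[y(1-w)]\ln\frac{w}{1-y}.\tag{31}$$
The function $\Phi$ decreases in $u$ and $v$, and it is $O\big((1+|\ln u|)(1+|\ln v|)\big)$ for $u,v\le1$. To control the two masses inside the core we need the estimate
$$0\le\Phi^2-\psi_0\le\mathrm{const}\cdot\Big(\frac{m^2}{uv}\Big)^{1/4}\Big[1+|\ln uv|+(u^{1/4}+v^{1/4})\Phi^2\Big],\tag{32}$$
where on the right $u$ and $v$ stand for $\min(u,1)$ and $\min(v,1)$.

To prove it, note that each of the three external vertices is joined to both internal ones. Let $a_i,b_i$ be the parameters of these lines, and let $A_i=a_i+b_i$ and $(u_1,u_2,u_3)=(u,v,1)$. With $\{i,j,k\}=\{1,2,3\}$, the massless polynomials are
$$\mathcal U=A_1A_2+A_2A_3+A_3A_1,\qquad\mathcal F=\sum_iu_i\big[a_ib_i(A_j+A_k)+b_ia_ja_k+a_ib_jb_k\big].$$
The core $\psi_0$ is the projective integral of $[\mathcal F+m^2(a_1+b_2)\mathcal U]^{-2}$. In five logarithmic coordinates the massless integrand is $R=\prod_i a_ib_i/\mathcal F^2$.

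By symmetry it suffices to bound $\int R\,(m^2\mathcal M/\mathcal F)^{1/4}$ for each monomial $\mathcal M$ of $a_1\mathcal U$. This integral decreases in $u$ and $v$, so we may assume $u,v\le1$. The monomials that also occur in $\mathcal F$ give the last term of (32). The others are $a_1a_2a_3$ and $a_1^2e$ with $e\in\{a_2,b_2,a_3,b_3\}$. For them put
$$t_1=\frac{b_3a_1a_2}{\mathcal F},\quad t_2=\frac{a_3b_1b_2}{\mathcal F},\quad t_3=\frac{v\,b_2a_1a_3}{\mathcal F},\quad t_4=\frac{u\,b_1a_2a_3}{\mathcal F}\ \text{ or }\ \frac{u\,a_1b_1e}{\mathcal F},$$
respectively. Then $t_i\le1$, $R=t_1t_2$ and $uvR\mathcal M/\mathcal F=t_1t_3t_4$. Hence
$$R\,(\mathcal M/\mathcal F)^{1/4}\le(uv)^{-1/4}R^{1/2}(t_1t_2t_3t_4)^{1/4}.$$
Moreover $t_1\le a_2/a_3$ and $t_3\le a_3/a_2$. So the last factor decays exponentially in the logarithms of the four independent ratios $t_1/t_2$, $t_3/t_2$, $t_4/t_2$ and $a_2/a_3$.

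Let $s$ be a fifth logarithmic coordinate. At $u=v=1$ the function $R$ is log-concave and integrable, so it decays exponentially. Thus $R\le\min\{1,\mathrm{const}\cdot(uv)^{-2}e^{-c|s|}\}$, and the integral over $s$ is $O(1+|\ln uv|)$. This proves (32).

Now let $r=n-2\ge1$ in (10). The functions $h_k$ with $k\ge1$ were treated in Section 3. We next replace $h_0$ by $\lambda\Phi^2$. Since $\lambda\le(1-y)(1-w)$, we have on $\mathcal T$
$$\lambda\Big(\frac{m^2}{uv}\Big)^{1/4}\le e^{-t/4}(1+e^x)^{-1/2},\qquad u,v\le e^x .$$
The earlier points of the chain have volume at most $t^{2r-2}$. The term $1+|\ln uv|$ in (32) is $O(L)$ and is integrated over a range of $x$ of length $O(L)$. The last term of (32) gives $L^2$ times a convergent integral over $x$ and $t$. So the replacement costs $O(L^2)$.

Furthermore,
$$\lambda\Phi^2\le\mathrm{const}\cdot(1+|\xi|)^2(1+|\eta|)^2(1+Y)^{-1/2}(1+W)^{-1/2}.$$
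Each unrestricted step raises both exponents $2$ by one, so (25) holds with $d=j+2$. The sum (22) is therefore $O(L^{r+1})=O(L^{n-1})$.

Only the soft part remains. Let $\Pi(\sigma)=\int\mathrm d\xi\,\lambda\Phi^2$, taken along the line $\xi+\eta=-\sigma$. Using (17), we have
$$N_n=\int_0^L\mathrm d\sigma\,\Pi(\sigma)\,Z_r''(L-\sigma)+\sum_{k=1}^r\tilde\mu_k(0)Z_{r-k}(L)+O(L^{n-1}).$$
On the half-line $\xi>\eta$ we have $w<e^{-\sigma/2}$. By (31), up to exponentially small terms,
$$\Pi(\sigma)=2\int_{e^{-\sigma/2}}^1\mathrm dy\Big(\frac1y+\frac1{1-y}+\frac1{(1-y)^2}\Big)\big[\sigma\ln y+\ln^2y+2\mathrm{Li}_2(y)-2\zeta_2\big]^2 .$$
This is a polynomial in $\sigma$ plus an exponentially small remainder. The three fractions give, in turn,
$$\Pi(\sigma)=\Big(\frac{\sigma^5}{30}+\frac23\zeta_2\sigma^3+2\zeta_4\sigma\Big)+\big(4\zeta_3\sigma^2-10\zeta_4\sigma\big)+4\zeta_2\sigma^2+O(1).\tag{33}$$

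Up to $O(m^c)$, the convolution in $N_n$ is then the residue of $e^{\omega L}\omega^2\hat\Pi\hat Z_r$ at $\omega=0$. Insert (18). Its remainder contributes $O(L^3)$, because $\omega^2\hat\Pi$ has a pole of fourth order. For $r=1$ we use instead the exact value $\hat Z_1=\omega^{-3}$. The sum over $k$ is given by (13). The hard factor of Family 2 is thus
$$H_N(\kappa)=\kappa^6\Big[\hat\Pi(\kappa)+4\int_{-\infty}^{\infty}\mathrm d\tau\int_0^\pi\mathrm d\theta\;\Phi^2\operatorname{Im}z\,\frac{\sin2\kappa(\pi-\theta)}{\sin2\pi\kappa}\Big],\tag{34}$$
which involves only the massless one-loop function. We arrive at
$$\boxed{N_n=[\kappa^{2n}]\,H_N(\kappa)S(\kappa)e^{\kappa L}+O(L^{n-1}),\qquad n\ge4.}\tag{35}$$
For $n=3$ the same formula holds with $S$ replaced by $1$.

From (33) and (21),
$$H_N=4+4\zeta_2\kappa^2+8(\zeta_2+\zeta_3)\kappa^3-8\zeta_4\kappa^4+\dots,\qquad H_NS=4+4\zeta_2\kappa^2+8\zeta_2\kappa^3+14\zeta_4\kappa^4+\dots$$
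In particular,
$$N_3=\frac{L^6}{180}+\frac{\pi^2}{36}L^4+\Big(\frac{2\pi^2}9+\frac43\zeta_3\Big)L^3+O(L^2),$$
$$N_4=\frac{L^8}{10080}+\frac{\pi^2}{1080}L^6+\frac{\pi^2}{90}L^5+\frac{7\pi^4}{1080}L^4+O(L^3).\tag{36}$$
Two features of (2) do not persist at higher loops. The leading coefficient is $4/(2n)!$ for every $n\ge3$, whereas in (2) it is $14/4!$. The uniform transcendental weight of (2) is also lost, starting with the coefficient of $L^{2n-3}$.

**7.** The same factors govern the sums over $n$. This needs a separate argument, because the estimates above are not uniform in $n$. Fix $0<\kappa<1/2$. Put $h=\sum g^kh_k$, and let $G(P)$ be the volume of the allowed chains ending at $P$, with a factor $g$ for each intermediate point. By (10),
$$\sum_{r\ge1}g^r\psi_r(0,0)=\sum_{k\ge1}g^kh_k(0,0)+g\int_{\mathcal T}\mathrm dP\,G\,h .$$
We have $h\le h^0$, so the first sum on the right is bounded by (13) at $\nu=0$. Also $G\le G^s\le Z\le\cosh\kappa t$ for $t>0$, and $G=0$ otherwise. By (12) and (13), the integral $\kappa^2\int_{\mathcal T}\mathrm dP\,e^{\kappa(\xi+\eta)}h^0$ equals $H$ for Family 1 and $H_N/\kappa^4$ for Family 2. Hence the series converge.

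With $D=\sum g^jD_j\ge0$, the equation $Z''=g(Z-D)$ gives
$$Z(t)=\cosh\kappa t-\kappa\int_0^t\sinh\kappa(t-t')\,D(t')\,\mathrm dt' .$$
Since $Z\ge0$, monotone convergence shows that the series for $S(\kappa)$ in (18) converges and that $e^{-\kappa t}Z\to S(\kappa)/2$. If $S(\kappa)$ vanished, $\chi$ would be the solution of the differential equation in (20) that behaves as $\rho^\kappa$ at the origin. That contradicts $\chi\ge1$, so $S(\kappa)>0$.

It remains to show that the soft chains below a fixed point $(\xi,\eta)$ that violate (9) have total weight $o(e^{\kappa L})$. Let $P'$ be the end of a violating step. Put $a=\xi-\xi'$, $b=\eta-\eta'$ and $\beta=(1+Y')^2(1+W')^2$. The weight in question is at most
$$g\int\mathrm dP'\,B(t',\beta)\,I_0(2\kappa\sqrt{ab}),$$
where $B$ is the part of $G^s(P')$ whose last step has $m^2<\Delta Y\Delta W\le\beta m^2$.

Here $\beta$ is bounded, and the argument used for $D_j$ gives $B=O(e^{(\kappa-1/2)t'})$. Also $B\to0$ as $\beta\to1$ at fixed $t'>0$. At fixed $t'$ the sum $a+b=\sigma=t-t'$ is fixed, and
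$$\int_0^\sigma\mathrm da\;I_0\big(2\kappa\sqrt{a(\sigma-a)}\big)=\frac{\sinh\kappa\sigma}{\kappa}.$$
For any fixed $K$, the part of this integral with $\min(a,b)<K$ is $o(e^{\kappa\sigma})$. On the rest, $\beta$ is arbitrarily close to $1$ when $K$ is large. Dominated convergence in $t'$ proves the claim.

Thus the integrals of $e^{-\kappa L}G$ over all lower quadrants tend to those of $\frac12Se^{\kappa(\xi+\eta)}$. Since $e^{-\kappa L}G\le e^{\kappa(\xi+\eta)}$ and $h\uparrow h^0$, we may pass to the limit in $\int G\,h$. For $0<\kappa<1/2$ and $m\to0$ the result is
$$\sum_{n\ge1}\kappa^{2n}F_n\sim\frac{\pi\kappa\,S(\kappa)}{\sin2\pi\kappa}\Big(\frac{Q^2}{m^2}\Big)^{\kappa},\qquad\sum_{n\ge3}\kappa^{2n}N_n\sim\frac{H_N(\kappa)S(\kappa)}2\Big(\frac{Q^2}{m^2}\Big)^{\kappa},\tag{37}$$
in the sense that the ratio of the two sides tends to one.

All these results concern the leading power. The lower coefficients in (27), starting with the constant in (30), are given by convergent integrals that we have not reduced to known constants. For Family 2, the logarithms below $L^n$ remain to be found.

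**References**

[1] V.V. Sudakov, Zh. Eksp. Teor. Fiz. 30 (1956) 87.

[2] V.A. Smirnov, Phys. Lett. B404 (1997) 101, hep-ph/9703357.

[3] V.A. Smirnov and E.R. Rakhmetov, Theor. Math. Phys. 120 (1999) 870, hep-ph/9812529.

[4] M. Beneke and V.A. Smirnov, Nucl. Phys. B522 (1998) 321.

[5] U. Aglietti and R. Bonciani, hep-ph/0401193.

[6] U. Aglietti, R. Bonciani, L. Grassi and E. Remiddi, arXiv:0705.2616.

[7] J. Broedel, C. Duhr, F. Dulat, B. Penante and L. Tancredi, arXiv:1902.09971.

[8] B. Jantzen and V.A. Smirnov, hep-ph/0603133.

[9] R. Jackiw, Ann. Phys. 48 (1968) 292; T. Appelquist and J.R. Primack, Phys. Rev. D1 (1970) 1144; V.V. Belokurov and N.I. Usyukina, Theor. Math. Phys. 48 (1981) 663.

[10] J.C. Collins, in *Perturbative QCD*, ed. A.H. Mueller (1989), hep-ph/0312336.

[11] Y. Ma, arXiv:2312.14012 and arXiv:2601.22144; M. Schnubel, J. Schoenleber and R. Szafron, arXiv:2604.02859.

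[12] N.I. Usyukina and A.I. Davydychev, Phys. Lett. B305 (1993) 136; D.J. Broadhurst and A.I. Davydychev, arXiv:1007.0237.

[13] N.I. Usyukina and A.I. Davydychev, Phys. Lett. B332 (1994) 159.

[14] S. Weinberg, Phys. Rev. 150 (1966) 1313; S.D. Drell and T.-M. Yan, Phys. Rev. Lett. 24 (1970) 181.

[15] G.C. Wick, Phys. Rev. 96 (1954) 1124; R.E. Cutkosky, Phys. Rev. 96 (1954) 1135.

[16] J.K. Erickson, G.W. Semenoff, R.J. Szabo and K. Zarembo, hep-th/9911088; Y. Makeenko, P. Olesen and G.W. Semenoff, hep-th/0602100.

[17] Z.-W. Sun, arXiv:1010.4298 (conjecture); J. Ablinger, arXiv:1507.01703 (proof).
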